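\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Os}{\mathcal O^\sharp}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\p}{\partial}
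\newcommand{\res}{\operatorname{res}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}
\title[Novikov's conjecture for super curves]
{Novikov's conjecture for super curves and super Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Jacobians of super curves by a finite system of super
KP equations, over any Grassmann algebra or other local Artin
superalgebra. The system consists of the KP equation for a
$(1|1)\times(1|1)$ matrix and squared eigenfunction flows in the odd
directions. Every nondegenerate solution on a super torus whose
reduction is a theta function solution comes from a super curve. The
Jacobians of all super curves of degree at least $-2$, singular ones
included, are exactly the quotients of these tori by odd flows.
Together with a Riemann bilinear relation the same equations
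characterize the super period matrices of nonhyperelliptic super
Riemann surfaces, in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Novikov conjectured, and Shiota proved \cite{Shi}, that an
indecomposable principally polarized abelian variety is a Jacobian
exactly when its theta function solves the KP equation. This paper
proves an analogous theorem for super curves. The relevant hierarchy
is the Jacobian variant, due to Mulase \cite{Mul} and Rabin \cite{Ra},
of the super KP hierarchy of Manin and Radul \cite{MR}. Bergvelt and
Rabin \cite{BR} constructed the Jacobian of a super curve over a
Grassmann algebra $\Lambda$, and Baker functions on it that solve this
hierarchy. Our subject is the converse: to recover a super curve from
a solution of finitely many equations on a super torus.

The difficulty lies in the nilpotent constants. Mulase \cite{Mul}
characterized Jacobians as finite dimensional orbits of the whole
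hierarchy, working over $\C$. There every smooth $(1|1)$ curve is split
and has classical periods. Over $\Lambda$ the periods acquire odd
components and nilpotent corrections, and even for super Riemann
surfaces they leave the classical Jacobian locus \cite{CV,FKP}. The
resulting super Schottky locus has been compared with infinitesimal
neighborhoods of the classical one in \cite{FKP,DN,She}. We know of
no earlier criterion of Novikov's type for a matrix over $\Lambda$ to
be a super period matrix.

We do not assume that the super torus has theta functions, only that
its reduction does. The main unknown is a meromorphic
$(1|1)\times(1|1)$ matrix $w$. Along three even directions it obeys the
matrix KP equation, and along the odd directions it moves by products
of eigenfunctions. Theorem \ref{thm:main} says that every nondegenerate
solution comes from a super curve and identifies the torus with a
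Jacobian. Dividing by odd flows, we obtain a characterization of the
Jacobians of all super curves of degree at least $-2$ (Corollary
\ref{cor:jac}). These include the SKP curves of \cite{BR} and their
duals, and no freeness of cohomology is required. Theorem
\ref{thm:srs} then treats the Schottky problem for super Riemann
surfaces: away from the hyperelliptic locus, their Jacobians are
singled out by one bilinear relation among the periods and the
directions of the flows.

We use Shiota's theorem for the reduced torus and then climb through
the nilpotents of $\Lambda$. Each step requires a complete list of the
meromorphic quasiperiodic solutions of the linearized KP equation.
Theorem \ref{thm:complete} shows that all of them come from
differential operators in the spectral parameter, that is, from the
additional symmetries of Orlov and Schulman \cite{OS,GO}. A computation
with symbols shows that the operators which actually occur are those
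that reglue a super curve with a line bundle.

Several ideas are borrowed. Squared eigenfunction flows are studied
in \cite{Oe,ANP}. Completeness of products of Baker functions was
proved, for smooth periodic potentials, by Krichever \cite{Kr}. Baker
functions are treated as modules over differential operators on the
Jacobian in \cite{Na,Ro}. Our bilinear relation is modeled on the one
satisfied by Witten's period matrix with Ramond punctures \cite{Wi}.

Like Shiota's criterion, ours asks for the existence of auxiliary
data, and we do not eliminate them. We also leave open the cases of
hyperelliptic super Riemann surfaces and of super curves of degree
less than $-2$.

\section{Super tori and super KP equations.}

\subsection{Super curves and super tori.}
Let $\Lambda$ be a finite dimensional local supercommutative
$\C$-algebra with maximal ideal $\m$. To \emph{reduce} is to set all
nilpotents equal to zero. Identities involving an arbitrary odd
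constant, or an arbitrary even vector of a $\Lambda$-module, are
required to hold after adjoining odd generators to $\Lambda$.

A \emph{super curve} $X$ is smooth, compact, connected and of dimension
$(1|1)$ over $\Lambda$. Its reduced curve $C$ has genus $g\ge2$. We have
$\cO_X/\m\cO_X=\cO_C\mid\cN$ for a line bundle $\cN$, and we call
$\deg\cN$ the \emph{degree} of $X$. If $(z,\theta)$ are coordinates
centered at a point and $d\in\Z$, then declaring $(z,\theta/z^d)$ to be
coordinates there gives a new super curve, whose degree is larger by $d$.

The Jacobian is $\Jac(X)=H^1(X,\cO_X)/2\pi iH^1(C,\Z)$. We regard it as
a $\Lambda$-module together with a lattice and the cup product on that
lattice, and isomorphisms are to respect all three. If $H^0(\cN)=0$ the
module is free of rank $(g\,|\,g-1-\deg\cN)$, see \cite{BR}.

A \emph{super torus} of dimension $(g|h)$ is a quotient $A=V/\Gamma$,
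where $V$ is free of rank $(g|h)$ and $\Gamma\cong\Z^{2g}$ is a group of
even vectors reducing to a lattice. We always assume that the reduced
torus $A^{\rm red}$ has an indecomposable principal polarization, with
theta function $\vartheta$.

\subsection{The equations.}
Let $\cB=\prod_\alpha\C[z_\alpha]/(z_\alpha^{m_\alpha})$ be an algebra of
dimension $n$. Using the monomial basis $b_1,\dots,b_n$ we write its
elements as rows. Multiplication by $b\in\cB$ is then an $n\times n$
matrix acting on the right, again denoted by $b$. Put
\[
\EE=(\Gamma\otimes\C)\oplus\C^3\oplus\Pi\cB ,
\]
with even coordinates $\ee=(e,x,y,t)$ and odd coordinates
$\sigma=(\sigma_\alpha)$. A \emph{system of flows} on $A$ is an even
surjection $\pi:\EE\otimes\Lambda\to V$ that is the identity on $\Gamma$
and for which $\pi(\p_x)$ has nonzero reduction. It amounts to three
even and $n$ odd constant vector fields on $A$.

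The unknown is a matrix of $\Gamma$-periodic meromorphic functions on $\EE$,
\[
G=\begin{pmatrix}w&\phi\\ \phi^*&\Omega\end{pmatrix},
\]
where $w$ is $2\times2$ and $\Omega$ is $n\times n$. The diagonal of $w$,
the first row $\phi_1$ of $\phi$ and the second column $\phi_2^*$ of
$\phi^*$ are even. All other entries are odd. Put
\[
B_2=\p_x^2-2w_x,\qquad B_3=\p_x^3-3w_x\p_x-\tfrac32(w_{xx}+w_y).
\]
The \emph{super KP equation} is $[\p_y-B_2,\p_t-B_3]=0$, that is,
\begin{equation}\label{eq:kp}
4w_{xt}=w_{xxxx}+3w_{yy}-6(w_x^2)_x+6[w_x,w_y].
\end{equation}
The other blocks are eigenfunctions and their potential:
\begin{equation}\label{eq:lin}
\begin{gathered}
\phi_y=B_2\phi,\quad \phi_t=B_3\phi,\quad
\phi^*_y=-\phi^*B_2,\quad \phi^*_t=-\phi^*B_3,\\
\Omega_x=\phi^*\phi .
\end{gathered}
\end{equation}
Here $\phi^*(f\p_x^j)$ means $(-\p_x)^j(\phi^*f)$. For odd
$\tau\in\cB\otimes\Lambda$ let $\p_\tau$ be the even derivation that
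shifts $\sigma$ by $\tau$. The \emph{odd flows} are
\begin{equation}\label{eq:odd}
\p_\tau G=\begin{pmatrix}\phi\\ \Omega\end{pmatrix}\tau
\begin{pmatrix}\phi^*&\Omega\end{pmatrix}.
\end{equation}
They determine $G$ from its value at $\sigma=0$. Finally, $G$ must live
on $A$ up to constant multipliers. For even $\kappa\in\ker\pi$ we require
\begin{equation}\label{eq:bloch}
\p_\kappa G=\begin{pmatrix}a(\kappa)\,1_2&\phi\,c(\kappa)\\
-c(\kappa)\phi^*&[\Omega,c(\kappa)]\end{pmatrix},
\end{equation}
where $a:\ker\pi\to\Lambda$ and $c:\ker\pi\to\cB\otimes\Lambda$ are even
linear maps. Thus the rows of $\phi$ are sections of a family of flat
line bundles on $A$, parametrized by $\operatorname{Spec}\cB$.

\begin{defn}\label{def:nondeg}
Let $A$ have dimension $(g|g+1)$. A solution of
\eqref{eq:kp}--\eqref{eq:bloch} is \emph{nondegenerate} if the
following conditions hold.
\begin{enumerate}
\item The reduction of $w$ is $\operatorname{diag}(w_1,w_2)$, where
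$w_j+\p_x\log\vartheta(\pi(\ee)+Z_j)$ is an affine function for some
$Z_j$. All poles of $G$ lie over the two corresponding theta divisors
$\Theta_1,\Theta_2$.
\item At a general point the reductions of $\phi_1$ and $\phi_2^*$
generate the $\cB$-modules of rows and of columns, and the reduced
multipliers embed $\operatorname{Spec}\cB$ in
$\operatorname{Pic}^0(A^{\rm red})$.
\item The reductions of the first $\sigma$-derivatives of $w$ span a
space of dimension $g+1$.
\end{enumerate}
\end{defn}

\subsection{Baker functions.}\label{ss:baker}
\emph{Krichever data} consist of:
\begin{itemize}
\item a super curve $X$ of degree zero;
\item distinct points $P,q_\alpha$ of $C$, with paths from $P$ to the $q_\alpha$;
\item coordinates $(z,\theta)$ and $(z_\alpha,\theta_\alpha)$ centered at
these points;
\item a line bundle $\cL$ of degree $g$, trivialized near these points.
\end{itemize}
Write $\cL/\m\cL=L_1\mid L_2$, $k=1/z$, $\xi=xk+yk^2+tk^3$ and
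$\Sigma=\sum m_\alpha q_\alpha$.

Let $X^-$ be the curve of degree $-2$ with coordinates $(z,z^2\theta)$ at
$P$. Its Jacobian has dimension $(g|g+1)$. Take $\Gamma=H^1(C,\Z)$. For
$\kappa=(\ee,\sigma)$ let $\pi_X(\kappa)\in H^1(\cO_{X^-})$ be the
obstruction to finding a multivalued function $h_\kappa$ on $X^-$ with
periods $2\pi ie$ and principal parts $\xi$ at $P$ and
$\sigma_\alpha\theta_\alpha z_\alpha^{-m_\alpha}$ at $q_\alpha$. The map
$\pi_X$ is onto when $H^1(\cN(\Sigma-2P))=0$, for instance when
$n\ge2g+1$.

If the poles of $f$ at the $q_\alpha$ are multiples of $\theta_\alpha$,
let $f|_\Sigma\in\cB\otimes\Lambda$ be its restriction to
$\theta_\alpha=z_\alpha^{m_\alpha}=0$. For $\kappa\in\ker\pi_X$ we
normalize $h_\kappa$, and define $a$ and $c$, by
\[
h_\kappa=\xi+a(\kappa)z+O(z^2),\qquad c(\kappa)=h_\kappa|_\Sigma .
\]

Let $\cL(\ee,\sigma)$ be the line bundle of multivalued sections of $\cL$
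with monodromy $\exp(2\pi ie)$ which become regular on division by $e^\xi$
at $P$ and by $1+\sigma_\alpha\theta_\alpha z_\alpha^{-m_\alpha}$ at
$q_\alpha$. Principal parts are always taken after this division. Near $P$
we write $f_1+f_2\theta$ as the row $(f_1,f_2)$, and $P$ also denotes
the divisor $z=0$.

The cohomology of $\cL(\ee,\sigma)(-P)$ vanishes outside the theta
divisors $\Theta_j=\{H^0(L_j(\ee)(-P))\neq0\}$. There we have the even
and odd Baker functions of \cite{BR}: the unique pair of sections with
\[
\Psi=(1+wz+\cdots)e^\xi .
\]
There is also a unique column $\chi$ of $n$ sections that vanish at $P$
and have principal parts $b_i\theta_\alpha z_\alpha^{-m_\alpha}$,
$i=1,\dots,n$. Define
\[
\phi=\Psi|_\Sigma,\qquad \chi=(\phi^*z+\cdots)e^\xi,\qquad
\Omega=\chi|_\Sigma .
\]

\begin{prop}\label{prop:direct}
If $\pi_X$ is onto, this $G$ is a nondegenerate solution on $\Jac(X^-)$.
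\end{prop}

\begin{proof}
Locally on $\EE$ the sections $\Psi,\chi$ are found by inverting the
holomorphic matrix that computes the cohomology. So $G$ is meromorphic,
with poles over $\Theta_1\cup\Theta_2$.

A meromorphic section of $\cL(\ee,\sigma)(-P)$ is determined by its
principal parts. Comparing these gives
\begin{gather*}
\Psi_y=B_2\Psi,\qquad\Psi_t=B_3\Psi,\qquad\chi_x=\phi^*\Psi,\\
\p_\tau\Psi=\phi\tau\chi,\qquad\p_\tau\chi=\Omega\tau\chi,\\
\p_\kappa\Psi=\Psi h_\kappa,\qquad
\p_\kappa\chi=\chi h_\kappa-c(\kappa)\chi .
\end{gather*}
The rows of the $\p_x^j\Psi$ form a basis of the sections with poles only
at $P$. Hence \eqref{eq:kp} holds, and $\chi_y=R\Psi$ for a differential
operator $R$. Computing $\chi_{xy}$ in two ways gives
$\p_x\circ R=\phi^*_y+\phi^*\circ B_2$, which implies
$\phi^*_y=-\phi^*B_2$. The same argument applies to $t$. The remaining
equations follow by expanding at $P$ and restricting to $\Sigma$.

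The reduction of $\Psi$ is $\operatorname{diag}(\psi_1,\psi_2)$, where
$\psi_j$ is the classical Baker function of $L_j$. Its theta function
formula gives (1). Let $\psi_j^*=(1+O(z))e^{-\xi}dk$ be the dual Baker
function, a section of $\omega_CL_j(\ee)^{-1}(2P)$. For such a form let
$f^*|_\Sigma$ be the column of residues of $b_iz_\alpha^{-m_\alpha}f^*$.
The residue theorem, applied to $\chi\psi_2^*$, shows that the reductions
of $\phi_1$ and $\phi_2^*$ are $\psi_1|_\Sigma$ and $\psi_2^*|_\Sigma$.
This gives (2), because the Abel map is an embedding. Condition (3) is
proved in Lemma \ref{lem:faithful}.
\end{proof}

\subsection{The characterization of Jacobians.}
\begin{thm}\label{thm:main}
Every nondegenerate solution on a super torus $A$ of dimension $(g|g+1)$
is the solution defined by some Krichever data over $\Lambda$. There is
an isomorphism $A\cong\Jac(X^-)$ carrying $\pi$ to $\pi_X$.
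\end{thm}

The proof occupies Sections \ref{s:linear} and \ref{s:proof}. For an ideal
$\mathfrak b\subset\cB$ let $A/\mathfrak b$ be the quotient of $A$ by the
corresponding odd flows. Its module is
$V/\pi(\Pi\mathfrak b\otimes\Lambda)$, which need not be free.

\begin{cor}\label{cor:jac}
For $d\ge-2$, the Jacobians of super curves of degree $d$ are exactly the
quotients $A/\mathfrak b$, where $A$ carries a nondegenerate solution and
$\dim\mathfrak b=d+2$.
\end{cor}

\begin{proof}
Let $\mathfrak b=\prod(z_\alpha^{m_\alpha-d_\alpha})$, and let $Y$ be
obtained from $X^-$ by taking $\theta_\alpha/z_\alpha^{d_\alpha}$ as odd
coordinates. The cohomology sequence of $\cO_{X^-}\subset\cO_Y$ gives
$\Jac(Y)=\Jac(X^-)/\mathfrak b$. Conversely, every $Y$ of degree $d$
arises in this way: reverse the modification at $d+2$ points, choose $P$
and $\cL$, and add points $q_\alpha$ with $d_\alpha=0$ until $\pi_X$ is onto.
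\end{proof}

\begin{rem}
The matrix inverted in Proposition \ref{prop:direct} has a reduction whose
determinant has divisor $\Theta_1+\Theta_2$. The pole orders of $G$ are
therefore bounded in terms of $\Lambda$ and $n$, and the criterion involves
only finitely many parameters.
\end{rem}

\begin{rem}
Equation \eqref{eq:kp} alone would not force $w$ to come from Krichever
data over $\Lambda$. For $\Lambda=\C$ it treats the odd coordinates of $A$
as parameters, and one may let $\cN$ vary with them. Then $w_{22}$ depends
on these coordinates, which cannot happen for a fixed split curve.
\end{rem}

\section{The linearized KP equation.}\label{s:linear}

\subsection{Sheaves on the Jacobian.}
Everything in this section is classical until Lemma \ref{lem:faithful}.
Fix $C,P,z$ and line bundles $L_1,L_2$ of degree $g$, trivialized near
$P$. Put $C^\circ=C-P$ and $E=H^1(C,\C)\oplus\C^3$. Let $K$ be the kernel
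of $E\to H^1(\cO_C)$, so that $J=E/(K+\Gamma)$ is the Jacobian of $C$.
The map $\kappa\mapsto dh_\kappa$ identifies $K$ with $H^0(M)$, where
$M=\omega_C(4P)$. Put $U=J-(\Theta_1\cup\Theta_2)$. We shall use the fact
that no orbit of $\p_x$ lies in a theta divisor
\cite[Proposition 8.6]{SW}.

For $c\in K^*$ let $\cO_c$ be the sheaf on $J$ of $\Gamma$-periodic
holomorphic functions on $E$ with $\p_\kappa f=c(\kappa)f$ for
$\kappa\in K$. It is a line bundle of degree zero. Let $\Os_c$ be the sheaf
of those periodic functions killed by all sufficiently long products of
the operators $\p_\kappa-c(\kappa)$. We let $K$ act on $\Os_c$ by these
operators, and write $K^N$ for the products of $N$ of them. The sheaf
$\Os_c$ is a union of vector bundles that are iterated extensions of
$\cO_c$. By GAGA we treat it, and the sheaves below, as algebraic.

The sheaf $\Os=\Os_0$ is the sheaf of functions on $J^\natural\times\C^3$,
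where $J^\natural$ is the universal vector extension of $J$. The structure
sheaf of $J^\natural$ has only constant sections and no higher cohomology
\cite{Co,La}. Therefore
\begin{equation}\label{eq:sharp}
H^0(J,\Os)=\C[x,y,t],\qquad H^1(J,\Os)=0 .
\end{equation}

Let $\cD$ be the sheaf of rings generated by $\cO_J$ and three commuting
symbols $\p_x,\p_y,\p_t$, subject to the Leibniz rule. It acts on $\Os_c$,
commuting with $K$. Let $\cW_i$ be the sheaf of periodic families $f(\ee)$
of sections of $L_i(\ee)$, with poles only at $P$, such that
$\p_\kappa f=h_\kappa f$. It is the direct image from $C^\circ\times J$ of
$L_i$ times a Poincar\'e bundle, and it is a $\cD$-module. Off $\Theta_i$
it has the basis $\p_x^m\psi_i$, so it is generated there by $\psi_i$ with
the relations $\p_y\psi_i=B_2\psi_i$ and $\p_t\psi_i=B_3\psi_i$. Define
$\cW_j^*$ in the same way from $\omega_CL_j(\ee)^{-1}$, with
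$\p_\kappa f^*=-h_\kappa f^*$. Fix $i,j\in\{1,2\}$ and put
\[
\cF=\cW_i\otimes_{\cO_J}\cW_j^* .
\]
Functions on $C^\circ$ act on $\cW_i$, and functions on
$C^\circ\times C^\circ$ act on $\cF$.

\begin{lem}\label{lem:fourier}
An $\cO_J$-linear map $\cF\to\Os$ killed by $K^N$ vanishes on $I^N\cF$,
where $I$ is the ideal of the diagonal. An $\cO_J$-linear map
$\cW_i\to\Os_c$ killed by $K^N$ is zero unless
$\cO_c\cong\cO_{h(q)}$ for some $q\in C^\circ$, and then it depends only
on a finite jet at $q$. Here $h(q)$ is the form $\kappa\mapsto h_\kappa(q)$.
\end{lem}

\begin{proof}
Let $N=1$. By Serre duality $\Hom(\cF,\cO_J)=H^g(J,\cF)^*$. The top direct
image of the Poincar\'e bundle of $J$ is the skyscraper of length one at
the origin \cite[\S13]{Mum1}, and top direct images commute with base
change. So $H^g(J,\cF)$ is killed by the ideal of the fiber of
$(p,q)\mapsto p-q$ over $0$. This fiber is the diagonal. For general $N$,
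composing the map with an element of $I$ therefore gives a map killed by
$K^{N-1}$, and we use induction. For $\cW_i$ use the Abel map in place of
the difference map.
\end{proof}

\subsection{Products of Baker functions.}
Linearize \eqref{eq:kp} at $\operatorname{diag}(w_1,w_2)$. The $(i,j)$
entry $r$ of the variation satisfies $\LL r=0$, where
\begin{multline*}
\LL r=r_{xxxx}+3r_{yy}-4r_{xt}-6\bigl((w_i+w_j)_xr_x\bigr)_x\\
+6(w_i-w_j)_xr_y-6(w_i-w_j)_yr_x .
\end{multline*}
The section $s=\psi_i\otimes\psi_j^*$ of $\cF$ satisfies $\LL s=0$. Indeed,
for an eigenfunction $f$ and an adjoint eigenfunction $f^*$, the
commutators of $f\p_x^{-1}f^*$ with $\p_y-B_2$ and $\p_t-B_3$ are the
variations of these operators under $\dot w=ff^*$, and one applies the
Jacobi identity.

We want to describe the submodule generated by $s$, also over the theta
divisors. Write $k,l$ for the values of $1/z$ on the two factors of
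$C\times C$, and put $\delta_m=k^m-l^m$. Let $R$ be the ring of formal
series in the monomials $\delta_1^ak^b$, with $a\ge0$, $b\in\Z$ and the
\emph{degree} $a+b$ bounded above. Call $b-2a$ the \emph{weight}. Let $R_0$
be the subring of series with all weights $\le0$, and put $T=R/R_0$. The
monomials of positive weight are a basis of $T$. Both $\delta_1$ and
$\delta_2$ lower the weight, while $\delta_3$ is $\delta_1k^2$ times a unit
of $R_0$. Hence $T$ is a free $\C[\delta_3]$-module on $k,k^2,\dots$.

Let $\cG$ be the sheaf of periodic $T$-valued functions $f$ with
$\p_\kappa f=(h^+_\kappa(k)-h^+_\kappa(l))f$, where $h_\kappa^+$ is the
regular part of $h_\kappa$ at $P$. This factor lowers both degree and
weight, so $\cG\otimes\Os=T\otimes\Os$. Let $\p_x,\p_y,\p_t$ act on $\cG$
as $\p_x+\delta_1,\p_y+\delta_2,\p_t+\delta_3$. The weight gives a
filtration $0=\cG_0\subset\cG_1\subset\cdots$ with
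\begin{equation}\label{eq:gr}
\cG_m/\cG_{m-1}=\cD\cdot k^m\cong\cD/(\cD\p_x+\cD\p_y).
\end{equation}
Expanding a section of $\cF$ at $(P,P)$, removing the factor
$e^{\xi(k)-\xi(l)}$ and substituting $l=k-\delta_1$ defines a
$\cD$-linear map $\cF\to\cG$. Let $\cM$ be its kernel.

\begin{lem}\label{lem:present}
The map $\cF\to\cG$ is onto on all of $J$. Off $\Theta_i\cup\Theta_j$ we
have $\cM=\cD s\cong\cD/\cD\LL$.
\end{lem}

\begin{proof}
Off the divisors $\cF$ has the basis $\p_x^a\psi_i\otimes\p_x^b\psi_j^*$.
Its associated graded for the degree is $\cO_J[k,l]=\cO_J[\delta_1,k]$, and
the graded map is the projection onto the monomials of positive weight.
So the map is onto there, and $\operatorname{gr}\cM$ is spanned by the
$\delta_1^ak^b$ with $0\le b\le2a$.

The sections $\p_x^a\p_t^bs$ and $\p_x^a\p_t^b\p_ys$ lie in $\cM$. Their
leading forms are $\delta_1^a\delta_3^b$ and $\delta_1^a\delta_3^b\delta_2$.
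The terms of highest weight in these are nonzero multiples of
$\delta_1^{a+b}k^{2b}$ and $\delta_1^{a+b+1}k^{2b+1}$, so these sections
form a basis of $\cM$. The same monomials in $\cD$ span $\cD/\cD\LL$, which
proves the second assertion.

Suppose now that $\cG_{m-1}$ lies in the image on all of $J$. The class of
$k^m$ in the cokernel is killed by $\p_x$. Its annihilator in $\cO_J$ is
therefore stable under $\p_x$, and its support is a union of orbits of
$\p_x$ inside $\Theta_i\cup\Theta_j$. The support is thus empty, and
$\cG_m$ lies in the image.
\end{proof}

\subsection{Removal of poles.}
\begin{lem}\label{lem:poles}
Every $\cD$-linear map from $\cM$ or from $\cW_i$ to $\Os_c$ that is
defined over $U$ extends to $J$.
\end{lem}

\begin{proof}
Work over the local ring of $J$ at the generic point of $\Theta_1$ or
$\Theta_2$. Call a $\cD$-module \emph{tame} if each element is killed by
an operator of the form $\p_x^N+(\text{terms of order}<N)$. Tameness passes
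to submodules, quotients, extensions and unions. A cyclic module whose
generator is killed by such an operator is tame. Indeed, the symbol of
$\p_x$ vanishes on its characteristic variety, hence on that of each cyclic
submodule.

Choose a general point $p\in C$, and replace $L_i$ by $L_i(p-P)$ in $\cW_i$
and $L_j$ by $L_j(P-p)$ in $\cW_j^*$. This enlarges the $\cD$-modules
$\cW_i$ and $\cF$, and moves their theta divisors away from our generic
point. The enlarged $\cW_i$ is tame because of the relation $\p_y-B_2$.
The enlarged $\cF$ is tame by Lemma \ref{lem:present} and \eqref{eq:gr}.
Hence $\cW_i$ and $\cM$ are tame, and so are their images.

Now $\p_x$ is generically transversal to the divisor. An operator
$\p_x^N+\cdots$ thus raises the order of any pole by exactly $N$, so no
element of a tame module of rational sections of $\Os_c$ has a pole.
\end{proof}

\begin{prop}\label{prop:eigen}
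Let $f\in\Os_c(U)$ be a nonzero solution of $f_y=B_2f$, $f_t=B_3f$ with
potential $w_i$. Then $c=h(q)$ for some $q\in C^\circ$ and some path from
$P$ to $q$, and $f$ is a constant linear combination of Taylor coefficients
of $\psi_i$ at $q$. The analogous statement holds for adjoint
eigenfunctions.
\end{prop}

\begin{proof}
By Lemma \ref{lem:poles}, $\psi_i\mapsto f$ defines a map $\cW_i\to\Os_c$.
By Lemma \ref{lem:fourier} it depends on a finite jet at a point $q$ with
$\cO_c\cong\cO_{h(q)}$. This isomorphism is multiplication by a periodic
function with constant logarithmic derivatives, say $e^\lambda$ with
$\lambda$ linear. After changing the path, $\lambda$ involves only $x,y,t$.
By \eqref{eq:sharp} our map is a combination of Taylor coefficients at $q$
with coefficients in $e^\lambda\C[x,y,t]$. Since it is $\cD$-linear, these
coefficients are constant, and $\lambda=0$.
\end{proof}

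\subsection{Completeness.}
For $Q\in\C((z))[\p_z]$ define
\[
\ell_Q(f\otimes f^*)=-\res_P\,(Qf)f^*,\qquad r_Q=\ell_Q(s).
\]
Then $\p_\kappa\circ\ell_Q=\ell_{[Q,h_\kappa]}$. So $\ell_Q$ is a
$\cD$-linear map $\cF\to\Os$, and $\LL r_Q=0$. Put
$\mathfrak g=z^2\C[[z]][z^4\p_z]$, and let $\Diff(L_i,L_j)$ be the space of
algebraic differential operators from $L_i$ to $L_j$ on $C^\circ$.

\begin{thm}\label{thm:complete}
Every solution $r\in\Os(U)$ of $\LL r=0$ equals $r_Q$ for some $Q$. We have
$r_Q=0$ if and only if $Q\in\mathfrak g+\Diff(L_i,L_j)$.
\end{thm}

\begin{proof}
\emph{Extension to $\cF$.} By Lemmas \ref{lem:present} and \ref{lem:poles},
$s\mapsto r$ defines a $\cD$-linear map $\ell:\cM\to\Os$ on $J$. The group
$\operatorname{Ext}^1_\cD(\cD/(\cD\p_x+\cD\p_y),\Os)$ is the first
hypercohomology of the Koszul complex of $\p_x,\p_y$ on $\Os$. It vanishes
by \eqref{eq:sharp} and the polynomial Poincar\'e lemma. Using
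\eqref{eq:gr} we extend $\ell$, one step at a time, to all of $\cF$.

\emph{Choice of the extension.} We may still add to $\ell$ an element of
$\cH=\Hom_\cD(\cG,\Os)$. By \eqref{eq:sharp} such an element is a linear
map $T\to\C[x,y,t]$ carrying $\delta_1,\delta_2,\delta_3$ to
$\p_x,\p_y,\p_t$. It is specified by its value at $x=y=t=0$, which can be
any linear form on $T$ that, for each $m$, kills $\delta_3^Nk^m$ for large
$N$. Thus $\cH$ is an $R_0$-module on which $\delta_3$ acts surjectively.

An element $\kappa\in K$ acts on $\cH$ as $h_\kappa(k)-h_\kappa(l)$. This
lies in $\delta_3R_0$, and it generates that ideal when $h_\kappa$ has a
pole of order exactly three. Fix such an element $\kappa_0$. Choose $N$
with $K^Nr=0$, so that $K^N\ell\subset\cH$. Since $\kappa_0$ is surjective
on $\cH$, we can arrange that $\kappa_0^N\ell=0$. Then $K^N\ell$ is a subset
of $\cH$ killed by $\kappa_0^N$, hence by $K^N$. So $K^{2N}\ell=0$.

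\emph{Identification with an operator.} By Lemma \ref{lem:fourier}, $\ell$
depends only on a finite jet along the diagonal. There the monodromies
cancel, and $e^{\xi(k)-\xi(l)}$ has meromorphic Taylor coefficients. The
jets of sections of $\cF$ therefore lie in the fixed vector space
\[
W=H^0\bigl(C^\circ\times C^\circ,
(L_i\boxtimes\omega_CL_j^{-1})/I^{2N}\bigr),
\]
and $(\cF/I^{2N}\cF)\otimes\Os=W\otimes\Os$. Thus $\ell$ is a linear map
$W\to\C[x,y,t]$, and by $\cD$-linearity its values are constants. By Serre
duality on $C$ for the bundle of jets, every linear form on $W$ is some
$\ell_Q$, and $Q$ is unique modulo $\Diff(L_i,L_j)$.

\emph{The kernel.} If $Q\in\mathfrak g$ then $Q\psi_i=O(z^2)e^\xi$, so
$r_Q=0$. Conversely, if $r_Q=0$ then $\ell_Q\in\cH$. It is killed by a power
of $\kappa_0$, hence by some $(\delta_1k^2)^N$. At $x=y=t=0$ it is therefore
a formal sum of the coefficient functionals of the monomials
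$\delta_1^ak^b$ with $a<N$ and $b>2a$. Integration by parts shows that such
a functional is given by the operator $\p_k^a\circ k^{-b-1}/a!$. These
operators lie in $\mathfrak g$, and their sum converges $z$-adically to some
$Q'\in\mathfrak g$. Then $Q$ and $Q'$ define the same linear form on jets,
so $Q-Q'\in\Diff(L_i,L_j)$.
\end{proof}

\subsection{Symbols.}
We now include the eigenfunctions. Let $\cS_{ij}(\Sigma)$ be the space of
pairs $(r,\varphi)$ of the following kind. The function $r$ is as in
Theorem \ref{thm:complete}. The row $\varphi$ has its $\alpha$-th block of
entries in $\Os_{h(q_\alpha)}(U)$, and
\begin{align*}
(\p_y-B_2)\varphi&=-2r_x\,\psi_j|_\Sigma,\\
(\p_t-B_3)\varphi&=-\bigl(3r_x\p_x+\tfrac32(r_{xx}+r_y)\bigr)\psi_j|_\Sigma,
\end{align*}
with $B_2,B_3$ formed from $w_i$. We allow $\Sigma=0$. The space $K$ acts
by $\kappa(r,\varphi)=(\p_\kappa r,\p_\kappa\varphi-\varphi\,h_\kappa|_\Sigma)$.

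Given $Q$, let $f_Q$ be the unique section of $L_j(\ee)$, with poles only
at $P$, such that $Q\psi_i-f_Q=O(z)e^\xi$. The coefficient of $z$ in this
difference is $r_Q$. Since $Q$ commutes with $\p_x,\p_y,\p_t$, comparison
of principal parts shows that $(r_Q,-f_Q|_\Sigma)\in\cS_{ij}(\Sigma)$. It
also shows that $\kappa$ acts by $Q\mapsto[Q,h_\kappa]$.

For $Q\in\Diff(L_i,L_j)$ this pair is $(0,-Q\psi_i|_\Sigma)$, and by
Proposition \ref{prop:eigen} every pair with $r=0$ is of this form. Theorem
\ref{thm:complete} now gives
\begin{equation}\label{eq:S}
\cS_{ij}(\Sigma)=\C((z))[\p_z]\big/
\bigl(\mathfrak g+\Diff(L_i,L_j(-\Sigma))\bigr).
\end{equation}
There is an analogous space $\cS^*_{ij}(\Sigma)$ for adjoint eigenfunctions.
Here $Q$ gives the pair $(r_Q,f_Q^*|_\Sigma)$, where
$Q^\dagger\psi_j^*-f_Q^*=O(z)e^{-\xi}dk$, and \eqref{eq:S} holds with
$\Diff(L_i(\Sigma),L_j)$. We filter both spaces by the order of $Q$.

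\begin{lem}\label{lem:symbol}
In both spaces the $m$-th graded piece is
\[
H^1\bigl(C,\,L_jL_i^{-1}M^{-m}(-2P-\Sigma)\bigr).
\]
For $m\ge1$, the class of $Q$ in this piece is determined by the classes of
the $\kappa Q$ in the $(m-1)$-st piece, by the same rule in both spaces.
\end{lem}

\begin{proof}
The line bundle displayed has negative degree. Hence no cancellation of
leading symbols can occur between the two summands in \eqref{eq:S}, and the
graded piece is the \v Cech group stated. On it $\kappa$ acts as
multiplication by $m\,dh_\kappa$. By Serre duality we need the surjectivity
of $H^0(M)\otimes H^0(M')\to H^0(MM')$, where
$M'=\omega_CL_iL_j^{-1}M^{m-1}(2P+\Sigma)$. This holds whenever
$\deg M\ge2g+1$ and $\deg M'\ge2g$ \cite[Theorem 6]{Mum2}.
\end{proof}

\begin{lem}\label{lem:faithful}
For Krichever data over $\Lambda$, condition {\rm(3)} of Definition
\ref{def:nondeg} holds if and only if $\pi_X$ is onto. Suppose it does. If
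$\p_\nu w$ is a constant scalar matrix modulo an ideal
$\mathfrak a\subset\Lambda$, then $\pi_X(\nu)\equiv0$ modulo $\mathfrak a$.
\end{lem}

\begin{proof}
The reduced derivative of $w$ along $b\in\cB$ has only a $(1,2)$ entry,
namely $\sum\res_{q_\alpha}bz_\alpha^{-m_\alpha}\psi_1\psi_2^*$. By the
residue theorem this is, up to sign, the element of order zero of
$\cS_{12}(0)$ given by the reduction of $\pi_X(b)$ in $H^1(\cN(-2P))$. That
space has dimension $g+1$ and injects into $\cS_{12}(0)$. This proves the
first assertion.

Next, $\p_\nu w_1$ has a pole for every $\nu\in E-K$. Consider the map
$\pi_X(\nu)\mapsto\p_\nu w|_{\sigma=0}$, with values in the free
$\Lambda$-module of meromorphic matrices modulo constant scalars. We have
shown that it is injective modulo $\m$, so it is split injective.
\end{proof}

\section{Reconstruction of the super curve.}\label{s:proof}
We prove Theorem \ref{thm:main} by induction on $\dim_\C\Lambda$. It is
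enough to find Krichever data whose solution agrees with $G$ at $\sigma=0$.
The two solutions then agree everywhere by \eqref{eq:odd}. Lemma
\ref{lem:faithful} shows that $\pi_X$ is onto and
$\ker\pi\subset\ker\pi_X$, and the kernels are equal since the ranks agree.

\subsection{The reduced solution.}
Let $\Lambda=\C$. We use Shiota's theorem in the form in which it is proved
\cite{Shi}; see also \cite{AD1,AD2} and \cite[\S1]{KS}. If
$2\p_x^2\log\vartheta+\text{const}$ solves the KP equation on an
indecomposable principally polarized abelian variety, with $\p_x\ne0$, then
this variety is the Jacobian of a smooth curve $C$, and $\p_x,\p_y,\p_t$ are
the first three KP directions for some point $P$ and local coordinate $z$.

Identify $\Gamma$ with $H^1(C,\Z)$ accordingly, and choose $L_1,L_2$ with
theta divisors $\Theta_1,\Theta_2$. Then $w_j$ differs from the potential
of $L_j$ by a periodic affine function $c_{0j}+c_1x+c_2y+c_3t$. The constants
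$c_1,c_2,c_3$ do not depend on $j$, because $\p_\kappa w$ is scalar. Both
functions solve \eqref{eq:kp}, so $c_1=0$. Replacing $k$ by
$k+ak^{-2}+bk^{-3}$ changes both potentials by $-2ay-3bt$, and changing the
trivialization of $L_j$ adds a constant to its potential. So we can make the
differences vanish.

Apply Proposition \ref{prop:eigen} to the entries of $\phi_1$. Its
$\alpha$-th block is the image of a jet of $\psi_1$ at some point $q_\alpha$
under a constant linear map. By \eqref{eq:bloch} this map carries
multiplication by $h_\kappa$ to multiplication by $c(\kappa)$. The $h_\kappa$
generate the ring of jets at $q_\alpha$. By condition (2) the map is onto and
the $q_\alpha$ are distinct. Hence $\cB$ is identified with $\cO_\Sigma$, and
$\phi_1=\psi_1|_\Sigma$ for a suitable trivialization of $L_1$. In the same
way $\phi_2^*=\psi_2^*|_\Sigma$ for a suitable trivialization of $L_2$; the
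divisor is the same because $c$ is the same.

Take the split curve with $\cN=L_2L_1^{-1}$ and $\cL=L_1\otimes\cO_X$. Local
trivializations of $L_1$ and $L_2$ give an odd coordinate and a
trivialization of $\cL$. All odd entries of both solutions vanish at
$\sigma=0$, so these Krichever data reproduce $G$.

\subsection{The difference of two solutions.}
Now let $\m\ne0$, and choose a nonzero homogeneous $\epsilon\in\m$ with
$\m\epsilon=0$. By induction, $G$ modulo $\epsilon$ comes from Krichever
data. These lift to $\Lambda$, since the obstructions lie in $H^2$ of
coherent sheaves on a curve. Let $G',\pi',a',c'$ belong to a lift. By Lemma
\ref{lem:faithful}, $\pi'$ is onto. Write
\[
G-G'=\epsilon\dot G\qquad\text{at }\sigma=0 .
\]
Then $\dot G$ solves \eqref{eq:kp} and \eqref{eq:lin}, linearized at the
reduced solution.

Let $\kappa\in K$, and lift it to an even vector $\tilde\kappa\in\ker\pi$.
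Since $\p_{\tilde\kappa}w'$ is a constant scalar modulo $\epsilon$, Lemma
\ref{lem:faithful} gives $\tilde\kappa-\epsilon\nu\in\ker\pi'$ for some
$\nu\in\EE$ of the same parity as $\epsilon$. By condition (2), the
multipliers of $G$ at $\tilde\kappa$ and of $G'$ at
$\tilde\kappa-\epsilon\nu$ agree modulo $\epsilon$. Call their differences
$\epsilon\dot a$ and $\epsilon\dot c$. Subtracting the two equations
\eqref{eq:bloch} gives
\begin{equation}\label{eq:key}
\begin{aligned}
\kappa\dot w&=-\p_\nu w+\dot a,&\qquad
\kappa\dot\phi&=-\p_\nu\phi+\phi\dot c,\\
\kappa\dot\phi^*&=-\p_\nu\phi^*-\dot c\phi^*,&
\kappa\dot\Omega&=0 .
\end{aligned}
\end{equation}
The right sides are taken modulo $\m$ and at $\sigma=0$. On the left,
$\kappa\dot w=\p_\kappa\dot w$, and on the other blocks $\kappa$ is $\p_\kappa$
minus the action of the reduced multiplier $h_\kappa|_\Sigma$. The right
sides are killed by $K$. So the entries of $\dot G$ lie in the spaces
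$\Os_c(U)$, and Section \ref{s:linear} applies to them.

\subsection{Regluing.}
Suppose that $\epsilon Q$ is the sum of an even vector field and an even
function on the punctured disk at $P$, with meromorphic coefficients. We may
reglue $X$ and $\cL$ by it. The result is new Krichever data, in which a
section on $X-P$ with old expansion $f$ has expansion $f+\epsilon Qf$.

Let $Q_{ij}$ be the component of $Q$ from $L_i$ to $L_j$. On $X-P$ the $i$-th
Baker function changes by $-\epsilon\sum_jf_{Q_{ij}}$. Hence $w'_{ij}$ changes
by $\epsilon r_{Q_{ij}}$ and the $i$-th row of $\phi'$ by
$-\epsilon f_{Q_{i1}}|_\Sigma$. For even $\epsilon$, the second column of
$\phi'^*$ changes by
\[
-\epsilon\res_P(Q_{22}\chi)\psi_2^*=-\epsilon\res_P\chi f^*_{Q_{22}}
=\epsilon f^*_{Q_{22}}|_\Sigma .
\]
We show that $\dot G$ can be removed in this way. Modulo $\mathfrak g$ all
coefficients may be taken to be Laurent polynomials.

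\smallskip
\emph{Let $\epsilon$ be even.} Only the even entries of $\dot G$ can be
nonzero. They form two elements
\[
Q_1=(\dot w_{11},\dot\phi_1)\in\cS_{11}(\Sigma),\qquad
Q_2=(\dot w_{22},\dot\phi_2^*)\in\cS_{22}^*(\Sigma).
\]
Fix $\kappa$, and write $\nu=(e,x,y,t)$. Choose a multivalued function $H$,
with a pole only at $P$, that has periods $2\pi ie$ and satisfies
$H|_\Sigma=\dot c$. Put $u=H-(xk+yk^2+tk^3)-\dot az$. For this operator of
order zero we have
\[
f_u=-(\p_\nu-H)\psi_1,\qquad f_u^*=(\p_\nu+H)\psi_2^*,\qquad
r_u=\p_\nu w_j-\dot a .
\]
So \eqref{eq:key} says that $\kappa Q_1=-u$ and $\kappa Q_2=-u$, with the
same $u$. By Lemma \ref{lem:symbol}, $Q_1$ and $Q_2$ have order at most one
and the same first order symbol. They are therefore represented by
$v\p_z+u_1$ and $v\p_z+u_2$, with a common $v$. Regluing by
\[
Q=v\p_z+(u_2-u_1)\theta\p_\theta+u_1
\]
makes $\dot G$ zero.

\smallskip
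\emph{Let $\epsilon$ be odd.} Only the odd entries of $\dot G$ can be
nonzero, and $\dot a=\dot c=0$. The reduction of $\Omega$ is zero, so by
\eqref{eq:odd} the only nonzero entry on the right of \eqref{eq:key} is
$\p_\nu w_{12}$. As in Lemma \ref{lem:faithful}, it has order zero. By Lemma
\ref{lem:symbol}, the element $\dot w_{12}\in\cS_{12}(0)$ has order at most
one, and $(\dot w_{21},\dot\phi_2)\in\cS_{21}(\Sigma)$ has order zero.
Regluing by a suitable
\[
Q=\theta(v\p_z+u_1)+u_2\p_\theta
\]
makes $\dot w=0$ and $\dot\phi=0$. Equations \eqref{eq:key} apply again to
the new difference.

The column $\dot\phi_1^*$ now consists of adjoint eigenfunctions for $w_1$
and is killed by $K$. By Proposition \ref{prop:eigen} it is an
$\cO_C$-linear function of the jets of $\psi_1^*$. Thus
$\dot\phi_1^*=b\,\psi_1^*|_\Sigma$ for some $b\in\cB$, and
\[
\dot\Omega_x=b\,(\psi_1^*|_\Sigma)(\psi_1|_\Sigma).
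\]
If $b\ne0$, choose $b'\in\cB$ so that $b'b$ is $z_\alpha^{m_\alpha-1}$ in
one factor of $\cB$ and zero in the others. Then
$\operatorname{tr}(b'\dot\Omega)$ is a rational function on $J$ whose
$x$-derivative is $\psi_1\psi_1^*(q_\alpha)$. This derivative is nonzero and
its only pole is a double pole along $\Theta_1$. The function is then a
nonconstant section of $\cO_J(\Theta_1)$, which is impossible. So $b=0$.

Consequently $\dot\Omega_x=0$, and $\dot\Omega$ has no poles. Its
off-diagonal blocks are sections of sheaves $\Os_c$ with $\cO_c$ nontrivial,
so they vanish. Its diagonal blocks are polynomials in $y,t$, by
\eqref{eq:sharp}. In the equation
$\p_\kappa\dot\Omega=[\dot\Omega,h_\kappa|_\Sigma]$ take first the $\kappa$
with $h_\kappa$ holomorphic. The left side is then zero, and these $h_\kappa$
generate each factor of $\cB$. So $\dot\Omega$ takes values in $\cB$, and the
remaining $\kappa$ show that it is a constant $b\in\cB$.

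Finally, replace $\theta_\alpha$ by
$\theta_\alpha\pm\epsilon\,b(z_\alpha)z_\alpha^{m_\alpha}$. At $\sigma=0$ this
leaves $\Psi$, $\chi$, $w'$, $\phi'$ and $\phi'^*$ unchanged, and with the
right sign it adds $\epsilon b$ to $\Omega'$. Now $\dot G=0$, and Theorem
\ref{thm:main} is proved.\qed

\section{Super Riemann surfaces.}

\subsection{The bilinear relation.}
A super Riemann surface is a super curve with an atlas of
\emph{superconformal} coordinates $(z,\rho)$, in which
$D=\p_\rho+\rho\p_z$ is preserved up to a factor. It has
$\cN^2\cong\omega_C$. If $H^0(\cN)=0$, its Jacobian is
$\Lambda^g/(\Z^g+Z\Z^g)$ for a symmetric matrix $Z$, the \emph{super period
matrix}.

Take $\cB=(\C[z]/(z^2))^{g+1}$, and let $\mathfrak n$ be its nilradical.
Write $e\cdot e'$ for the polarization on $\Gamma\otimes\C$, signed so that
it is the cup product on a Jacobian. A system of flows satisfies the
\emph{bilinear relation} if
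\begin{equation}\label{eq:bilinear}
2\pi i\,e\cdot e'=\sum_\alpha\res\,
\sigma_\alpha\sigma'_\alpha\frac{dz_\alpha}{z_\alpha^2}
\end{equation}
for all even vectors $(e,0,0,0,\sigma)$ and $(e',0,0,0,\sigma')$ in $\ker\pi$.
This is a condition on the lattice and the odd directions alone. A
nondegenerate solution is \emph{general} if its reduction satisfies
$H^0(C,L_1L_2^{-1}(2P))=0$. This excludes a surface of values of $Z_1-Z_2$
in $A^{\rm red}$.

\begin{thm}\label{thm:srs}
Let $g\ge3$. The Jacobians of super Riemann surfaces with nonhyperelliptic
reduced curve are exactly the quotients $A/\mathfrak n$, where $A^{\rm red}$
is not a hyperelliptic Jacobian and $A$ carries a general nondegenerate
solution whose flows satisfy \eqref{eq:bilinear}.

In particular, let $Z$ be a symmetric matrix of even elements of $\Lambda$
whose reduction is an indecomposable, nonhyperelliptic point of the Siegel
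upper half space. Then $Z$ is a super period matrix if and only if
$\Lambda^g/(\Z^g+Z\Z^g)$ is such a quotient.
\end{thm}

\subsection{Recovering the superconformal structure.}
Let $Y$ be a super curve of degree $g-1$, with odd line bundle $\cN$ and with
coordinates $(z_\alpha,\rho_\alpha)$ at $g+1$ distinct points. Put
$\Sigma_0=\sum q_\alpha$. Define $\cO^-\subset\cO_Y\subset\cO^+$ by requiring
the coefficient of $\rho_\alpha$ to vanish at $z_\alpha=0$, respectively by
allowing it a simple pole there. The sections
$\sigma_\alpha\rho_\alpha/z_\alpha$ identify $\cO^+/\cO^-$ with
$\Pi\cB\otimes\Lambda$. We call the sheaves $\cO^\pm$, with this
identification, a \emph{marking} of $Y$.

A multivalued section $h$ of $\cO^+$ has periods $2\pi ie$ and a class
$\sigma$ modulo $\cO^-$. These pairs $(e,\sigma)$ form the kernel of
\[
(H^1(C,\C)\oplus\Pi\cB)\otimes\Lambda\to H^1(\cO^-).
\]
This map is onto, because $\cN(\Sigma_0)$ has degree $2g$. So the kernel is
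free and compatible with base change. We say that the marking satisfies
\eqref{eq:bilinear} if the kernel does.

\begin{prop}\label{prop:srs}
A marking defined by superconformal coordinates on a super Riemann surface
satisfies \eqref{eq:bilinear}. Conversely, suppose that a marking satisfies
\eqref{eq:bilinear}, that $C$ is not hyperelliptic and that
$H^0(\cN^{-1}(\Sigma_0))=0$. Then $Y$ is a super Riemann surface and the
marking comes from superconformal coordinates.
\end{prop}

\begin{proof}
In superconformal coordinates, for $h=h_0+\rho h_1$ and
$\tilde h=\tilde h_0+\rho\tilde h_1$,
\begin{equation}\label{eq:contour}
\oint h\,D\tilde h=\oint(h_0\,d\tilde h_0+h_1\tilde h_1\,dz).
\end{equation}
Integrate $h\,D\tilde h$ around the boundary of the cut surface, as in the
proof of the bilinear relations in \cite{BR}. The sides contribute
$(2\pi i)^2e\cdot\tilde e$. By \eqref{eq:contour} the poles contribute
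$2\pi i\sum\res\sigma_\alpha\tilde\sigma_\alpha z_\alpha^{-2}dz_\alpha$. This
proves the first assertion.

For the converse put $F=\omega_C\cN^{-1}(\Sigma_0)$. It has degree $2g$, and
the hypothesis says that it is very ample. We use the surjectivity of
\begin{equation}\label{eq:mult}
H^0(F)\otimes H^0(F)\to H^0(F^2),\qquad
H^0(F)\otimes H^0(\omega_C)\to H^0(F\omega_C).
\end{equation}
The first holds for every very ample bundle of degree $2g$ on a
nonhyperelliptic curve \cite[Theorem 1]{GL}. The second holds for every very
ample bundle on a curve of positive genus \cite[\S4.b]{Gr}. We argue by
induction on $\dim_\C\Lambda$.

Let $\Lambda=\C$. The odd part of the kernel is
$H^0(\cN(\Sigma_0))\subset\cB$. It is isotropic and has half the dimension
of $\cB$. By the residue theorem its orthogonal complement is $H^0(F)$,
embedded by means of the trivializations $dz_\alpha/\rho_\alpha$. So $H^0(F)$
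is isotropic too. By \eqref{eq:mult}, the sum of residues defined by the
local sections $\rho_\alpha^2/dz_\alpha$ of $\cN^2\omega_C^{-1}$ vanishes on
all of $H^0(F^2)$. By Serre duality these local sections agree modulo
$z_\alpha^2$ with a global section. As the degree is zero, this section is an
isomorphism $\cN^2\cong\omega_C$. Multiplying $\rho_\alpha$ by a factor
$1+O(z_\alpha^2)$, which preserves the marking, makes the coordinates
superconformal.

For the inductive step choose $\epsilon$ as in Section \ref{s:proof}. Lift
the super Riemann surface $Y$ modulo $\epsilon$, with its superconformal
coordinates, to a super Riemann surface $Y'$ over $\Lambda$. The marked curves
$Y$ and $Y'$ differ by $\epsilon$ times a class in $H^1(\mathcal T)$, where
$\mathcal T$ is the sheaf of vector fields on the split curve that map $\cO^+$
into $\cO^-$. At $q_\alpha$ these are
\begin{align*}
a\p_z+b\rho\p_\rho&\quad\text{with }b=O(z),\ a=bz+O(z^3),\\
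\eta\rho\p_z+\zeta\p_\rho&\quad\text{with }\eta,\zeta=O(z).
\end{align*}
The superconformal ones have $b=a'/2$ and $\zeta=-\eta$. The quotient of
$\mathcal T$ by them is $\cO_C(-2\Sigma_0)\mid F^{-1}$, with representatives
$b\rho\p_\rho$ and $\zeta\p_\rho$. It suffices to show that our class vanishes
in the $H^1$ of this quotient. For then $Y$ is obtained from $Y'$ by a
superconformal regluing that respects the marking.

Represent the class by a vector field $v$ on a punctured disk away from
$\Sigma_0$. On the punctured disk the functions $h,\tilde h$ of $Y$ are
obtained by applying $1+\epsilon v$ to regular functions. Repeating the first
part of the proof outside the disk, we find that the failure of
\eqref{eq:bilinear} is a nonzero constant times
\[
\oint\bigl((\epsilon vh)\,D\tilde h+h\,D(\epsilon v\tilde h)\bigr).
\]
This depends only on $h,\tilde h$ modulo $\m$, and it is zero for
superconformal $v$. For $v=b\rho\p_\rho$ it is
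$2\epsilon\oint bh_1\tilde h_1\,dz$. For $v=\zeta\p_\rho$, $h=\rho h_1$ and
$\tilde h=\tilde h_0$ it is $\pm\epsilon\oint\zeta h_1\,d\tilde h_0$. Here
$h_1,\tilde h_1$ run over odd multiples of all sections of
$F=\cN(\Sigma_0)$, and $d\tilde h_0$ runs over $H^0(\omega_C)$. By
\eqref{eq:mult} and Serre duality, the class vanishes in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:srs}]
Suppose a solution is given. By Theorem \ref{thm:main} and the proof of
Corollary \ref{cor:jac}, $A/\mathfrak n=\Jac(Y)$, where $Y$ is obtained from
$X^-$ by taking the odd coordinates $\rho_\alpha=\theta_\alpha/z_\alpha$. For
this marking $\cO^-=\cO_{X^-}$, so the two meanings of \eqref{eq:bilinear}
agree. Also $\cN^{-1}(\Sigma_0)=L_1L_2^{-1}(2P)$. By Proposition
\ref{prop:srs}, $Y$ is a super Riemann surface.

Conversely, let $Y$ be a super Riemann surface. Choose superconformal
coordinates at $g+1$ general points. Then $\cN^{-1}(\Sigma_0)$ is a general
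line bundle of degree two, and has no sections because $g\ge3$. Put
$\theta_\alpha=z_\alpha\rho_\alpha$ to obtain $X^-$, and complete this to
Krichever data. Propositions \ref{prop:direct} and \ref{prop:srs} give the
required solution.

For the last assertion, note that $H^1(\cO_Y)$ commutes with base change. It
is therefore free of rank $(g|0)$ only if $H^1(\cN)=0$, that is, only if
$H^0(\cN)=0$.
\end{proof}

\end{document}
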